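# Closed-form rates, an optimal lower bound and the 5σ reach for charged Higgs pairs associated with neutral gauge bosons at multi-TeV muon colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The processes $\mu^+\mu^-\to H^+H^-V$ with $V=\gamma,Z$ have so far been studied by numerical scans of the Two-Higgs-Doublet Model, and $5\sigma$ signals have been reported at four benchmark points with $m_{H^\pm}\le0.51$ TeV. We solve the tree-level production problem analytically for the whole parameter space. The pair-mass spectra are elementary functions, and the neutral scalars enter through a single form factor. We prove that no choice of this form factor can reduce the $H^+H^-Z$ rate below a fraction $1-\rho\simeq0.82$ of its pure gauge value, and that this fraction is optimal. A finer bound fixes the minimum over all multi-doublet models to within 1% for $0.25\le m_{H^\pm}\le1.9$ TeV at $\sqrt s=6$ TeV. Taking the published benchmark significances as the only information on the background, we then extend the $5\sigma$ result to continuous regions. At 6 TeV with $3\ (10)\ \mathrm{ab}^{-1}$ and dominant $H^\pm\to tb$ decays, all masses up to 1.4 (1.9) TeV are covered in the photon channel. All masses up to 0.7 (1.3) TeV are covered in the $Z$ channel, for any scalar couplings.

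*Keywords:* Charged Higgs bosons, extended scalar sectors, multi-TeV muon colliders.

## 1. Introduction

A charged scalar would be direct evidence for an extended Higgs sector. The Two-Higgs-Doublet Model (THDM) [1] is the standard framework for such searches. At muon colliders, $H^+H^-$ production can be observed for masses close to $\sqrt s/2$ [2], and further studies of this channel are found in [3, 4]. The emission of an additional $Z$ boson is of separate interest because it involves the trilinear couplings of $H^\pm$.

The process $e^+e^-\to H^+H^-Z$ was evaluated numerically in [5, 6]. Phan and Pham [7] computed $\mu^+\mu^-\to H^+H^-V$ in a scan of the Type-X THDM and simulated the Standard Model (SM) backgrounds. They found significances above $5\sigma$ at four points with $m_{H^\pm}\simeq256$ and 505 GeV. These points were selected for their large rates. The scan therefore leaves open how small the rate can become through destructive interference, and how much of the parameter space is observable.

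Analytic results exist for related processes. Dalitz densities for a $Z$ boson with a neutral Higgs pair are given in [8]. The photon spectrum in scalar QED is known from $e^+e^-\to\pi^+\pi^-\gamma$ [9, 10]. We take from that literature the separation of initial- and final-state radiation by charge conjugation.

In this work we obtain the $H^+H^-Z$ spectrum with all masses and scalar exchanges included. From it we derive an optimal lower bound on the rate, together with a weaker bound for arbitrary scalar multiplets. To our knowledge these results are new. We also integrate the photon spectrum with the cuts of [7], and use both channels to extend the mass reach. No simulation is performed, and all numbers are hand evaluations of the formulas below.

Section 2 fixes the couplings. The cross sections are given in Section 3 and the lower bounds in Section 4. Section 5 treats the significances and Section 6 contains the conclusions. The amplitudes and integrals are worked out in the appendices.

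## 2. The Two-Higgs-Doublet Model and Its Couplings

We write $m=m_{H^\pm}$ and $z=m_Z^2$, assume $2m>m_Z$, and neglect the $Z$ width. With $g_Z=e/(s_Wc_W)$, the $Z$ couplings of $H^+$ and of the two muon chiralities $\chi=L,R$ are

$$g_H=g_Z\left(\tfrac12-s_W^2\right),\qquad g_L=-g_H,\qquad g_R=g_Zs_W^2 .$$

The neutral mass eigenstates $\phi_k$ interact through

$$\mathcal L\supset\sum_k\phi_k\left(\frac{z}{v}\,\kappa_kZ_\mu Z^\mu-v\lambda_kH^+H^-\right).$$

In unitary gauge there are no tree-level $ZW^\pm H^\mp$ or $\gamma W^\pm H^\mp$ vertices. The neutral gauge couplings of the charged scalars are diagonal. Both properties hold for any number of doublets and neutral singlets, with or without CP violation, and we call all such models multi-doublet models.

The propagators appear only in the combinations

$$C_\chi(x)=-\frac{e^2}{x}+\frac{g_Hg_\chi}{x-z},\qquad F(w)=\sum_k\frac{\kappa_k\lambda_k}{w-m_k^2+im_k\Gamma_k}. \tag{1}$$

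We also define

$$A_\chi=g_HC_\chi(s),\qquad B_\chi=\frac{g_\chi z}{s-z}.$$

The muon mass and Yukawa couplings are set to zero. Even in Type-X at $\tan\beta=20$, the squared Yukawa coupling is only $1.5\times10^{-4}$. Section 4.1 includes a bound that does not need the Yukawa couplings to vanish. For numerical values we use $\alpha=1/128$, $s_W^2=0.23$ and $m_Z=91.19$ GeV.

## 3. Production of $H^+H^-V$ at multi-TeV muon colliders

Let $w$ be the squared mass of the $H^+H^-$ pair, so that $4m^2\le w\le(\sqrt s-m_Z)^2$. We introduce

$$\omega=w-4m^2,\quad \beta_w=\sqrt{\omega/w},\quad K=s-w+z,\quad N=s-w-z,\quad \Lambda=\sqrt{K^2-4sz},$$

$$\ell_I=\ln\frac{N+\Lambda}{N-\Lambda},\qquad \ell_F=\ln\frac{K+\beta_w\Lambda}{K-\beta_w\Lambda}.$$

### 3.1 The $Z$ channel

For unpolarized beams, in any multi-doublet model, the spectrum is

$$\frac{d\sigma_Z}{dw}=\frac{w\beta_w^3\,\mathcal R}{384\pi^3s^2}\sum_\chi g_\chi^2C_\chi^2(w)+\frac{\Lambda\beta_w}{1536\pi^3s}\sum_\chi\Big[A_\chi^2\,\mathcal G+2A_\chi B_\chi\,\mathcal I\,\mathrm{Re}F+B_\chi^2\,\mathcal H\,|F|^2\Big], \tag{2}$$

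where

$$\begin{aligned}
\mathcal R&=\frac{s^2+(w+z)^2}{N}\,\ell_I-2\Lambda,\\
\mathcal G&=8+\frac{8(s-4m^2)(z-4m^2)}{K^2-\beta_w^2\Lambda^2}+\frac{4\left[(s+\omega)(z+\omega)+wK\right]}{K\beta_w\Lambda}\,\ell_F,\\
\mathcal I&=8+\frac{2(K+2\omega)}{\beta_w\Lambda}\,\ell_F,\qquad\quad \mathcal H=8+\frac{K^2}{sz}.
\end{aligned} \tag{3}$$

The derivation is given in Appendix A. We denote the integral of the first term of (2) by $\sigma_{\rm odd}$. The full integral at $F=0$ is the pure gauge cross section $\sigma_G$, which depends only on $m$ and $s$.

Two checks are available.

- For $z\to0$, the $\mathcal G$ term reproduces the $O(\alpha)$ final-state spectrum in Eqs. (18), (20) and (38) of [10].
- With the inputs of [6], $\alpha=1/137.036$ and $s_W^2=0.2229$, we obtain $\sigma_G=0.072$ fb for $m=500$ GeV at 3 TeV. The value quoted there for this mass, from a scan up to 3 TeV with scalar exchange included, is 0.073 fb.

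### 3.2 The photon channel

No neutral scalar is exchanged for $V=\gamma$, so the rate depends on the model only through $m$. We impose $E_\gamma\ge E_0$ and $|\cos\theta_\gamma|\le c$, and define

$$r=\frac{4m^2}{s},\quad b=\sqrt{1-r},\quad x_0=\frac{2E_0}{\sqrt s},\quad \ell_b=\ln\frac{1+b}{1-b},\quad \ell_c=\ln\frac{1+c}{1-c},$$

$$X=\ln\frac{4b^2}{rx_0},\qquad Y=\ell_b\left(\ell_b+\ln\frac{r}{4x_0}\right)-\frac{\pi^2}{6}+\mathrm{Li}_2\!\left(e^{-2\ell_b}\right).$$

Up to corrections of order $x_0/b^2$ and $z/4m^2$, Appendix B gives

$$\sigma_\gamma=\frac{\alpha^3(1+4s_W^4)}{96\,s_W^4c_W^4\,s}\,W,\qquad W=W_I+\frac{3c+c^3}{4}\,W_F+\frac{3c(1-c^2)}{4}\,W_0, \tag{4}$$

with

$$\begin{aligned}
W_I&=\ell_c\left[2b^3X-\left(1-\tfrac32r\right)\ell_b-b-\tfrac83b^3\right]-c\left[\left(1+\tfrac32r\right)\ell_b-5b+\tfrac43b^3\right],\\
W_F&=\left(1+\tfrac r2\right)b-r\left(1-\tfrac r4\right)\ell_b+b^2\left[(1+b^2)Y-2b(X-2)\right],\\
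W_0&=(2+r)Y-6bX+8b+(4-2r)\ell_b .
\end{aligned} \tag{5}$$

## 4. Lower bounds on $H^+H^-Z$ production

### 4.1 Multi-doublet models

We define

$$\rho=\frac{\big(\sum_\chi A_\chi B_\chi\big)^2}{\sum_\chi A_\chi^2\,\sum_\chi B_\chi^2}\ \xrightarrow{\,s\gg z\,}\ \frac{(1-2s_W^2-4s_W^4)^2}{(1-4s_W^2+8s_W^4)(1+4s_W^4)}=0.177 .$$

One has $\rho<0.18$ for $\sqrt s\ge1$ TeV. We further introduce a reference form factor and a norm,

$$F_*(w)=-\frac{\mathcal I}{\mathcal H}\,\frac{\sum_\chi A_\chi B_\chi}{\sum_\chi B_\chi^2},\qquad \|f\|^2=\frac{\sum_\chi B_\chi^2}{1536\pi^3s}\int dw\,\Lambda\beta_w\mathcal H\,|f(w)|^2,$$

and set $\delta=\|F_*\|^2$. Like $\sigma_G$, the quantity $\delta$ depends only on $m$ and $s$.

**Result 1.** *For all masses, widths and scalar couplings of a multi-doublet model,*

$$\sigma_Z=\sigma_G-\delta+\|F-F_*\|^2\ \ge\ \sigma_G-\delta\ \ge\ (1-\rho)\,\sigma_G. \tag{6}$$

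*The function $1-\rho(s)$ cannot be replaced by a larger one that is independent of $m$.*

*Proof.* Completing the square, the second sum in (2) becomes

$$\Big(\sum_\chi A_\chi^2\Big)\Big(\mathcal G-\rho\,\frac{\mathcal I^2}{\mathcal H}\Big)+\Big(\sum_\chi B_\chi^2\Big)\,\mathcal H\,|F-F_*|^2 .$$

Integration over $w$ gives the equality in (6). By Appendix A, $\mathcal G$ and $\mathcal H$ are the squared norms of two amplitudes, and $\mathcal I$ is their inner product. Hence $\mathcal I^2\le\mathcal G\mathcal H$, and so $\delta\le\rho\,(\sigma_G-\sigma_{\rm odd})\le\rho\,\sigma_G$.

For optimality, fix $s$ and let $2m\to\sqrt s-m_Z$. Then $\beta_w\to0$, $\Lambda\to0$ and $K^2\to4sz$, so $\mathcal G$, $\mathcal I$ and $\mathcal H$ all tend to 12. The first term of (2) is $O(\beta_w^3\Lambda)$ and is negligible beside the second. The range of $w$ shrinks to the point $4m^2$. In an aligned THDM one has $F=\lambda_h/(w-m_h^2)$, and $\lambda_h$ is a free parameter. Choosing it so that $F(4m^2)=F_*$ gives $\sigma_Z/\sigma_G\to1-\rho$. ∎

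The optimality statement imposes no further constraint on the potential. For $m=200$ GeV it requires only $\lambda_h\simeq-0.8$.

The value $\sigma_G$ is itself attained, by an aligned model with $\lambda_h=0$. The infimum of $\sigma_Z$ over all multi-doublet models therefore lies between $\sigma_G-\delta$ and $\sigma_G$. Table 1 shows that this interval is narrower than 1% for the masses listed. In this range, scalar exchange can enhance the rate but can hardly suppress it.

| $m$ [GeV] | 256 | 506 | 700 | 1000 | 1300 | 1400 | 1900 |
|---|---|---|---|---|---|---|---|
| $\sigma_\gamma$ [ab] | 255 | 207.0 | 180 | 144 | 111 | 101.2 | 55.5 |
| $\sigma_G$ [ab] | 62.4 | 47.2 | 39.1 | 29.1 | 20.8 | 18.3 | 8.2 |
| $\delta$ [ab] | 0.33 | 0.28 | 0.24 | 0.18 | 0.13 | 0.12 | 0.05 |

*Table 1: Cross sections at $\sqrt s=6$ TeV, with $E_0=5$ GeV and $c=0.98$. The first row follows from (4). The others were obtained by low-order Gauss–Legendre quadrature of (2), with an estimated accuracy of 1% for $\sigma_G$ and 10% for $\delta$.*

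The inequalities hold at each $w$ and $s$. They survive any cut on the $Z$ energy and any convolution with a positive radiator function. Appendix A also shows that $\sigma_\gamma$, $\sigma_G$ and $\delta$ decrease with $m$.

If the muon Yukawa couplings are kept, the $\chi=L$ part of (2) is unchanged. A chirality-conserving amplitude contains an even number of Yukawa vertices. In this process two such vertices must both involve a charged scalar, which requires right-handed muons. Result 1 restricted to $\chi=L$, with $\rho=1$, thus bounds the rate for every $\tan\beta$.

### 4.2 Arbitrary scalar multiplets

**Result 2.** *Let $H^\pm$ be any singly charged, colourless mass eigenstate in a renormalizable extension of the SM scalar sector, with negligible muon Yukawa couplings. Then*

$$\frac{d\sigma_Z}{dw}\ \ge\ \frac{e^4\beta_w^3\,\mathcal R}{384\pi^3s^2\,w}\ \frac{g_L^2g_R^2(g_L-g_R)^2}{g_L^4+g_R^4}. \tag{7}$$

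*Proof.* Emission from the muon line is odd under exchange of the $H^+$ and $H^-$ momenta. It is given by (8) below, with $g_H$ replaced by the diagonal $Z$ coupling of $H^\pm$.

All other graphs are even. This is clear for the contact, $H^\pm$-exchange and neutral-scalar graphs. The exchange of a $W^\pm$ or of another charged scalar needs a $Z$ at both vertices, because photon couplings are diagonal. The two crossed graphs then carry the same squared modulus of the coupling, and their sum is symmetric.

The odd and even parts do not interfere in $d\sigma_Z/dw$, so the first term of (2) is a lower bound. Minimizing $\sum_\chi g_\chi^2(-e^2/w+a\,g_\chi)^2$ over real $a$ gives (7). ∎

For $w\gg z$, the right-hand side of (7) is 71% of the odd term for a doublet. At $m=506$ GeV and 6 TeV it integrates to 25 ab, about half of $\sigma_G$.

## 5. Signal significance for $H^+H^-V$

We adopt the setup of [7]. The signal $\sigma_S$ is the production rate times the squared branching ratio, in the narrow-width approximation. The selection does not depend on $m$, so all parameter points share one background $\sigma_B$ in each final state. The significance is

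$$\mathcal S=\frac{\mathcal L\,\sigma_S}{\sqrt{\mathcal L\,(\sigma_S+\varepsilon_B\sigma_B)}},$$

with the same background factor $\varepsilon_B$ throughout.

We use two statements from Section 5 of [7], both at $\sqrt s=6$ TeV.

- **(a)** In $t\bar tb\bar b\gamma$, the point BP2 ($m=506.0$ GeV) has $\mathcal S>5$. This is stated for the curves at 500, 1000 and 3000 fb$^{-1}$ together, and we use $\mathcal L_0=500$ fb$^{-1}$.
- **(b)** In $t\bar tb\bar bZ$, the point BP1 ($m=256.4$ GeV) has $\mathcal S>5$ at $\mathcal L_0=1000$ fb$^{-1}$.

The figure for (a) carries a $\gamma\gamma$ label, but that section specifies that the significances refer to direct annihilation.

### 5.1 Comparison with a benchmark

Suppose that a benchmark with signal $\sigma_0$ reaches $\mathcal S\ge5$ at luminosity $\mathcal L_0$, and that $\mathcal L_0\sigma_0\le\bar N$. Then $\sigma_0+\varepsilon_B\sigma_B\le\mathcal L_0\sigma_0^2/25$. For $\xi\le1$ it follows that

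$$\xi\sigma_0+\varepsilon_B\sigma_B\le\frac{\mathcal L_0\sigma_0^2}{25}\left[1-\frac{25(1-\xi)}{\bar N}\right].$$

Since $\mathcal S$ increases with the signal, every point with $\sigma_S\ge\xi\sigma_0$ has $\mathcal S\ge5$ provided that

$$\frac{\mathcal L}{\mathcal L_0}\,\xi^2\ \ge\ 1-\frac{25(1-\xi)}{\bar N}. \tag{$*$}$$

We therefore need upper bounds on the two benchmark signals. In [7] these include initial-state radiation (ISR).

**Photon channel.** The function $W$ decreases with $r$ and with $x_0$, so $\sigma_\gamma(ys)\le\sigma_\gamma(s)/y$ for $y\le1$. The ISR factor is thus at most $\int_0^{1-r}dx\,H(x,s)/(1-x)$, where $H$ is the radiator of [7]. To first order in its exponent $\beta_{\rm ISR}=0.104$, this integral is

$$1+\tfrac12\beta_{\rm ISR}\left(\ln\tfrac1r+\tfrac12\right)=1.21 .$$

The remaining terms of $H$ add less than 0.04. The BP2 production rate is therefore at most $1.25\times207=259$ ab.

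**$Z$ channel.** In the $Z_2$-symmetric model, with $M^2=m_{12}^2/(s_\beta c_\beta)$, one has $\kappa_h=s_{\beta-\alpha}$, $\kappa_H=c_{\beta-\alpha}$ and

$$\begin{aligned}
v^2\lambda_h&=(2m^2+m_h^2-2M^2)\,s_{\beta-\alpha}+2(m_h^2-M^2)\cot2\beta\;c_{\beta-\alpha},\\
v^2\lambda_H&=(2m^2+m_H^2-2M^2)\,c_{\beta-\alpha}-2(m_H^2-M^2)\cot2\beta\;s_{\beta-\alpha}.
\end{aligned}$$

BP1 has $m_H=342.3$ GeV, $s_{\beta-\alpha}=0.9992$, $\tan\beta=4.127$ and $m_{12}^2=23727$ GeV$^2$. For either sign of $c_{\beta-\alpha}$ this gives $|\lambda_h|<1.23$ and $|\lambda_H|<0.9$, and hence $|F|\le1.4/w$.

Using $\Lambda\le K\le s$ and $\int_{4m^2}^\infty dw\,\beta_w/w^2=1/(6m^2)$, we find $\|F\|^2\le0.66$ ab. Equation (6) and the triangle inequality then give

$$\sigma_Z\le\sigma_G+2\sqrt\delta\,\|F\|+\|F\|^2\le64.0\ \text{ab}.$$

The ISR effect for this point and process is reported in [7] to be at most about 10% in size. We therefore take 70.4 ab as the upper bound.

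The benchmark event numbers are then below 130 and 71. We use $\bar N=150$ and $80$, which leaves room for a different choice of electroweak inputs in [7].

### 5.2 Mass reach

Consider a point whose $tb$ branching ratio is at least that of the benchmark, and take its signal at Born level. In the photon channel we may use $\xi=\sigma_\gamma(m)/(259\ \mathrm{ab})$.

In the $Z$ channel, Result 1 and monotonicity give $\sigma_Z\ge\sigma_G(m_1)-0.33$ ab for all $256\ \mathrm{GeV}\le m\le m_1$. For lighter masses they give $\sigma_Z\ge0.82\times62.4$ ab, which is also sufficient. Dividing by 70.4 ab gives $\xi$. The outcome is shown in Table 2.

| Final state | $\mathcal L$ [ab$^{-1}$] | $\xi$ required by $(*)$ | $m_1$ [TeV] | $\xi$ at $m_1$ |
|---|---|---|---|---|
| $t\bar tb\bar b\gamma$ | 3 | 0.387 | **1.4** | 0.391 |
| $t\bar tb\bar b\gamma$ | 10 | 0.209 | **1.9** | 0.214 |
| $t\bar tb\bar bZ$ | 3 | 0.534 | **0.7** | 0.551 |
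| $t\bar tb\bar bZ$ | 10 | 0.279 | **1.3** | 0.291 |

*Table 2: Guaranteed $5\sigma$ reach at $\sqrt s=6$ TeV. The largest mass with a $5\sigma$ signal in [7] is 0.51 TeV.*

**Result 3.** *Given (a) and (b), every multi-doublet model with $m\le m_1$ and a $tb$ branching ratio at least that of the corresponding benchmark has $\mathcal S\ge5$. This holds for all neutral masses, mixing angles and trilinear couplings.*

The condition on the branching ratio is met in a large region. In the alignment limit with closed cascade decays and $m\gg m_t$, Type-X has

$$\frac{\Gamma(\tau\nu)}{\Gamma(tb)}\simeq\frac{m_\tau^2\tan^4\beta}{3m_t^2},$$

which is about 1% at $\tan\beta=4$. In Type-I the same ratio is below $10^{-4}$ for every $\tan\beta$. For a smaller branching ratio, $\xi$ is multiplied by the squared ratio to the benchmark value and $(*)$ is applied again.

Table 2 is conservative, since it allows the largest background compatible with (a) and (b) and uses no mass window. The possible further gain is limited by $\mathcal S\le\sqrt{\mathcal L\sigma_S}$. In the photon channel with 3 ab$^{-1}$, even a background-free search fails at $m=2.7$ TeV, where $\sigma_\gamma=6.0$ ab.

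## 6. Conclusions

We have obtained the tree-level rates for $\mu^+\mu^-\to H^+H^-V$ throughout the parameter space of multi-doublet models. The $H^+H^-Z$ rate obeys the optimal bound $\sigma_Z\ge(1-\rho)\sigma_G$. For the masses of Table 1, its minimum agrees with $\sigma_G$ to better than 1%. A weaker bound holds for a singly charged scalar from any multiplet.

These results turn isolated $5\sigma$ benchmarks into continuous regions. At an energy and luminosity already considered in [7], 6 TeV and 3 ab$^{-1}$, the established reach grows from 0.51 to 1.4 TeV in the photon channel. In the $Z$ channel it grows to 0.7 TeV, for any scalar couplings.

Results 1 and 2 are self-contained tree-level statements. Result 3 also relies on the significances and the ISR estimate published in [7], which we have not recomputed. Electroweak loop corrections, which can be sizeable at these energies, and detector effects are not included.

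## Appendix A. Process $\mu^+\mu^-\to H^+H^-Z$

We label the momenta as $\mu^-(p_1)\,\mu^+(p_2)\to H^+(q_1)\,H^-(q_2)\,Z(k)$ and set

$$P=p_1+p_2,\quad Q=q_1+q_2,\quad \Delta=q_1-q_2,\quad t=(p_1-k)^2,\quad u=(p_2-k)^2 .$$

Emission from the muon line gives

$$\mathcal M_{\rm odd}=g_\chi C_\chi(w)\,\bar v(p_2)\left[\frac{\not\!\Delta\,(\not\!p_1-\not\!k)\not\!\varepsilon^*}{t}+\frac{\not\!\varepsilon^*(\not\!k-\not\!p_2)\not\!\Delta}{u}\right]P_\chi u(p_1). \tag{8}$$

With $J^\mu=\bar v\gamma^\mu P_\chi u$, the remaining graphs give

$$\mathcal M_{\rm even}=J_\mu\varepsilon^*_\nu\left[A_\chi T^{\mu\nu}-2B_\chi F\,g^{\mu\nu}\right],$$

$$T^{\mu\nu}=\frac{(k+\Delta)^\mu(P+\Delta)^\nu}{D_+}+\frac{(k-\Delta)^\mu(P-\Delta)^\nu}{D_-}-2g^{\mu\nu},\qquad D_\pm=\frac K2\pm k\cdot\Delta .$$

Since $P\cdot\Delta=k\cdot\Delta$, one has $P_\mu T^{\mu\nu}=T^{\mu\nu}k_\nu=0$.

The two amplitudes have opposite parity under $\Delta\to-\Delta$, so their interference integrates to zero. With $\langle\cdots\rangle$ denoting the average over all angles,

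$$\frac{d\sigma}{dw}=\frac14\cdot\frac1{2s}\cdot\frac1{2\pi}\cdot\frac{\Lambda}{8\pi s}\cdot\frac{\beta_w}{8\pi}\sum_{\chi,\varepsilon}\left\langle|\mathcal M_{\rm odd}|^2+|\mathcal M_{\rm even}|^2\right\rangle . \tag{9}$$

**Odd part.** Averaging over the decay angles of the pair gives

$$\langle\Delta^\mu\Delta^\nu\rangle=\frac\omega3\left(-g^{\mu\nu}+\frac{Q^\mu Q^\nu}{w}\right).$$

What remains is the standard trace for annihilation into two vectors of squared masses $w$ and $z$ (see e.g. [11]). For one chirality and unit couplings it equals

$$4\left[\frac tu+\frac ut+\frac{2s(w+z)}{tu}-wz\left(\frac1{t^2}+\frac1{u^2}\right)\right]=4\left[\frac{s^2+(w+z)^2}{tu}-2-wz\left(\frac1{t^2}+\frac1{u^2}\right)\right]. \tag{10}$$

Here $t,u=-(N\mp\Lambda\cos\theta)/2$ and $N^2-\Lambda^2=4wz$. It follows that $\langle1/tu\rangle=2\ell_I/(N\Lambda)$ and $\langle1/t^2\rangle=\langle1/u^2\rangle=1/(wz)$. The average of (10) is $8\mathcal R/\Lambda$, and (9) yields the first term of (2).

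**Even part.** Averaging over the beam direction gives

$$\langle J^\mu J^{\nu*}\rangle=\frac{2s}{3}\left(-g^{\mu\nu}+\frac{P^\mu P^\nu}{s}\right).$$

The result is a positive sum over three polarizations of the virtual boson and three of the $Z$. In this inner product, $\mathcal G$ and $\mathcal H$ are the squared norms of $T^{\mu\nu}$ and $-2g^{\mu\nu}$, and $\mathcal I$ is their product. Directly, $\mathcal H=4[2+(P\cdot k)^2/sz]$ with $P\cdot k=K/2$.

For the other two, conservation of $T$ reduces both polarization projectors to $-g$. Using $\Delta^2=-\omega$, we have

$$(k\pm\Delta)^2=2D_\pm-s+4m^2,\qquad (P\pm\Delta)^2=2D_\pm-z+4m^2,$$

$$(k\pm\Delta)\cdot(P\pm\Delta)=2D_\pm-\tfrac K2-\omega,$$

$$(k+\Delta)\cdot(k-\Delta)=z+\omega,\qquad (P+\Delta)\cdot(P-\Delta)=s+\omega .$$

Together with $D_++D_-=K$, these give

$$T^{\mu\nu}T_{\mu\nu}=8+(s-4m^2)(z-4m^2)\left(\frac1{D_+^2}+\frac1{D_-^2}\right)+\frac{2\left[(s+\omega)(z+\omega)+wK\right]}{D_+D_-},$$

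$$-2T^\mu{}_\mu=8+\frac{K(K+2\omega)}{D_+D_-}.$$

In the pair rest frame, let $\mathbf n=(n_1,n_2,x)$ be the $H^+$ direction, with the third axis along $\mathbf k$. Then $D_\pm=(K\mp\beta_w\Lambda x)/2$, so

$$\left\langle\frac1{D_+D_-}\right\rangle=\frac{2\ell_F}{K\beta_w\Lambda},\qquad\left\langle\frac1{D_\pm^2}\right\rangle=\frac4{K^2-\beta_w^2\Lambda^2}.$$

This proves (3) and the second term of (2).

**Monotonicity.** We contract $T$ with transverse ($i,j=1,2$) and longitudinal ($0$) polarization vectors in the same frame. The first index refers to the virtual boson. With $\mathcal D=K^2-\beta_w^2\Lambda^2x^2$,

$$\begin{aligned}
T_{ij}&=2\delta_{ij}+\frac{4K\omega\,n_in_j}{\mathcal D},& T_{00}&=\frac{4\sqrt{sz}\,(K+2\omega x^2)}{\mathcal D},\\
T_{0j}&=\frac{4\sqrt{sw}\,\beta_w^2N\,x\,n_j}{\mathcal D},& T_{i0}&=\frac{4\sqrt{zw}\,\beta_w^2(N+2w)\,x\,n_i}{\mathcal D}.
\end{aligned} \tag{11}$$

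The tensor $-2g^{\mu\nu}$ has the positive diagonal components $(2,\,2,\,K/\sqrt{sz})$. At fixed $s$, $w$ and $\mathbf n$, each entry of (11) grows in modulus with $\beta_w$, and the diagonal entries are positive. Hence $\mathcal G$ and $\mathcal I$ grow with $\beta_w$.

Raising $m$ lowers $\beta_w$ and shrinks the range of $w$. It therefore lowers $\sigma_G$ and $\delta$. The same argument applies to each polarization separately, and so to $\sigma_\gamma$.

## Appendix B. Process $\mu^+\mu^-\to H^+H^-\gamma$

We set $z=0$ in the kinematics, drop $F$, and replace the emission couplings by the electric charges. In the propagator factors we use $C_\chi(w)\simeq(s/w)\,C_\chi(s)$ and

$$\sum_\chi s^2C_\chi^2(s)\simeq\frac{g_Z^4(1+4s_W^4)}{16}.$$

For the odd part, (10) is integrated over $|\cos\theta|\le c$.

For the even part, transverse and longitudinal virtual bosons give the photon distributions $\frac38(1+\cos^2\theta)$ and $\frac34\sin^2\theta$. Their acceptances are $(3c+c^3)/4$ and $(3c-c^3)/2$. From (11), the longitudinal contribution to $\mathcal G$ is

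$$\Big\langle\sum_jT_{0j}^2\Big\rangle=\frac{4sw}{K^2}\left[\frac{(3-\beta_w^2)\,\ell_F}{\beta_w}-6\right].$$

With $y=w/s$, $\beta_w^2=1-r/y$ and $\ell_F=\ln\frac{1+\beta_w}{1-\beta_w}$, we obtain (4) with

$$\begin{aligned}
W_I&=\int dy\,\frac{\beta_w^3}{y}\left[\frac{1+y^2}{1-y}\,\ell_c-c\,(1-y)\right],\\
W_F&=\int dy\left[2\beta_w(1-y)+b^2\,\frac{(2y-r)\ell_F-2y\beta_w}{1-y}\right],\\
W_0&=\int dy\,\frac{(2y+r)\ell_F-6y\beta_w}{1-y}.
\end{aligned}$$

All integrals run over $r\le y\le1-x_0$. At fixed $y$, the total integrand of $W$ is positive and increases with $\beta_w$, so $W$ decreases with both $r$ and $x_0$.

For $x_0\to0$, the substitution $y=r/(1-\beta_w^2)$ gives

$$\begin{aligned}
\int\beta_w\,dy&=b-\tfrac r2\ell_b, &\int y\beta_w\,dy&=\tfrac{2-r}4b-\tfrac{r^2}8\ell_b,\\
\int\beta_w^3\,dy&=(1+2r)b-\tfrac32r\ell_b, &\int\frac{\beta_w^3}{y}\,dy&=\ell_b-2b-\tfrac23b^3,\\
\int\frac{\beta_w\,dy}{1-y}&=bX-\ell_b, &\int\frac{\beta_w^3\,dy}{1-y}&=b^3X+2rb-\ell_b,\\
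\int\ell_F\,dy&=\left(1-\tfrac r2\right)\ell_b-b, &\int\frac{\ell_F\,dy}{1-y}&=Y .
\end{aligned}$$

The last integral follows by parts, using $1-y=r\sinh\frac{\ell_b-\ell_F}2\sinh\frac{\ell_b+\ell_F}2$. Partial fractions then yield (5).
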